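\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{The end degree that forces a highly connected subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mader proved that a finite graph of minimum degree at least $4k$ has a $(k+1)$-connected subgraph. Stein extended this to infinite graphs, assuming that the degrees of the vertices and the vertex-degrees of the ends are quadratic in $k$. She also showed that order $k\log k$ is necessary at the ends. We close this gap: minimum degree $4k$ at the vertices and vertex-degree $O(k\log k)$ at the ends suffice.

We also find the leading constant. When the prescribed minimum degree is at least $k\log_2k$, however large it may be, the threshold for the ends is $\frac12k\log_2k+O(k)$.
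\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are simple and non-null, and they may be infinite. Logarithms are to base $2$. A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and stays connected whenever at most $k$ vertices are deleted. A \emph{ray} is a one-way infinite path, and its subrays are its \emph{tails}. Two rays of a graph $G$ are equivalent if, for each finite $F\subseteq V(G)$, they have tails in the same component of $G\sm F$. The equivalence classes are the \emph{ends} of $G$. The \emph{vertex-degree} of an end is the supremum of the sizes of the families of disjoint rays in it.

By a theorem of Mader~\cite{mader}, every finite graph of minimum degree at least $4k$ has a $(k+1)$-connected subgraph. Infinite trees show that no condition on the degrees of the vertices alone can do the same for infinite graphs. Solving a problem of Diestel, Stein showed that it is enough to add a condition on the ends.

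\begin{theorem}[Stein~\cite{stein}]\label{th:stein}
Let $k$ be a positive integer. If every vertex of a graph $G$ has degree at least $2k^2+6k$, and every end of $G$ has vertex-degree greater than $2k^2+2k$, then $G$ has a $(k+1)$-connected subgraph.
\end{theorem}

In the other direction, for $k=5\ell$ with $\ell$ even, Stein~\cite{stein} constructed a locally finite graph with no $(k+1)$-connected subgraph in which all vertices have degree at least $2^\ell$ and all ends have vertex-degree at least $\ell\log\ell$. We refer to the surveys~\cite{diestel,survey} for these results, of which we know no later improvement. (Subsequent work~\cite{diestel2,survey,sz} studies relative end degrees, which lead to a different hypothesis.) Two problems were thus left open. Where between $k\log k$ and $k^2$ does the threshold for the ends lie? And can the bound for the vertices be linear, as it is in Mader's theorem?

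We solve both. Mader's own bound $4k$ suffices for the vertices, provided that the ends have vertex-degree greater than $15k\log(2k)$ (see Theorem~\ref{th:main}). If the bound for the vertices is at least $k\log k$, then the threshold for the ends is $\frac12k\log k+O(k)$ (see Theorem~\ref{th:bounds}).

Our method comes from the work of Penev, Thomass\'e, and Trotignon~\cite{ptt} on finite graphs. To isolate a highly connected subgraph, they give each vertex of a cutset a weight, which is a truncated count of its neighbors on one side. They then move repeatedly to a smaller side while controlling the total weight. Their weight leads to quadratic bounds. We run the same kind of descent on infinite sets, with a weight that first grows logarithmically and then decreases.

Section~\ref{sec:main} contains the precise statements. The upper bound is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

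\section{Main results}\label{sec:main}

Let $G$ be a graph. We write $\delta(G)$ for its minimum degree. For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. The \emph{frontier} $\partial(H)$ of an induced subgraph $H$ consists of the vertices of $H$ with a neighbor outside $H$. A \emph{region} of $G$ is a connected induced subgraph with finite frontier. For integers $k\ge2$ and $d>\frac72k$, we put
\[
t(k,d)=\Big(\frac12+\frac{13k}{2d-7k}\Big)k\log(2k)+2k .
\]

\begin{theorem}\label{th:main}
Let $k\ge2$ and $d>\frac72k$ be integers. Let $G$ be a graph with $\delta(G)\ge d$ in which every end has vertex-degree greater than $t(k,d)$. Then $G$ has a $(k+1)$-connected region. Moreover, every infinite region of $G$ contains a $(k+1)$-connected region of $G$.
\end{theorem}

Note that $t(k,4k)<15k\log(2k)$. The graph $G$ need not be locally finite, or even countable.

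\subsection*{Pockets}

A \emph{pocket} of $G$ is an infinite set $A\subseteq V(G)$ such that $N(A)$ is finite. It is \emph{connected} if $G[A]$ is connected. We derive Theorem~\ref{th:main} from the following structural statement, in which ends do not appear.

\begin{theorem}\label{th:pocket}
Let $k\ge2$ and $d>\frac72k$ be integers, let $G$ be a graph with $\delta(G)\ge d$, and let $A$ be a pocket of $G$. Then one or both of the following hold:
\begin{itemize}
\item $G[N[A]]$ contains a $(k+1)$-connected region of $G$;
\item $A$ includes a connected pocket $A'$ with $|N(A')|\le t(k,d)$.
\end{itemize}
\end{theorem}

The bound in the second outcome does not depend on $|N(A)|$. This allows us to discard any finite set of vertices between two applications of the theorem.

\subsection*{Bounds}

For positive integers $k$ and $d$, let $f(k,d)$ be the least non-negative integer with the following property: every graph of minimum degree at least $d$, all of whose ends have vertex-degree greater than $f(k,d)$, has a $(k+1)$-connected subgraph. If there is no such integer, let $f(k,d)=\infty$. In this notation, Stein's results are $f(k,2k^2+6k)\le2k^2+2k$ and, for even $\ell$, $f(5\ell,2^\ell)\ge\ell\log\ell$.

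\begin{theorem}\label{th:bounds}
For all integers $k\ge10$ and $d\ge4k$,
\[
\lfloor k/2\rfloor\,\lfloor\log(k-8)\rfloor\ \le\ f(k,d)\ \le\ t(k,d).
\]
Furthermore, if $d=d(k)\ge4k$ and $k\to\infty$, then:
\begin{itemize}
\item[(1)] $f(k,d)=\Theta(k\log k)$;
\item[(2)] $f(k,d)=\frac12k\log k+O(k)$ whenever $d\ge k\log k$;
\item[(3)] $f(k,d)=(\frac12+o(1))k\log k$ if and only if $d/k\to\infty$.
\end{itemize}
The implied constants in (1) and (2) are absolute.
\end{theorem}

The graphs that give the lower bounds are locally finite, so the theorem remains true if $f$ is defined for locally finite graphs only.

\subsection*{Open questions}

For very large $d$, our upper and lower bounds differ by at most $(3+o(1))k$, and we do not know the linear term of $f$. Nor do we know the leading constant when $d=ck$ for a fixed $c\ge4$. It would also be interesting to decide whether $f(k,d)$ is finite as soon as minimum degree $d$ forces a $(k+1)$-connected subgraph in finite graphs.

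A gap between $k\log k$ and $k^2$ also occurs in~\cite{ptt}, for a function $\varphi$ that measures the cutsets needed to isolate a basic block of a finite graph. Our argument does not close that gap, because our descent may reach a $(k+1)$-connected subgraph at a moment when the neighborhood of the current set is still large.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:pocket}}\label{sec:upper}

Throughout this section, we fix integers $k\ge2$ and $d>\frac72k$ and a graph $G$ with $\delta(G)\ge d$, and we write $t=t(k,d)$. The number of neighbors of a vertex $v$ in a set $X$ is denoted by $\deg_X(v)$, all infinite values being written as $\infty$. Following~\cite{ptt}, a \emph{cut-partition} of a graph is a partition $(X_1,X_2,S)$ of its vertex-set in which $X_1$ and $X_2$ are non-empty and have no edges between them; $S$ may be empty. An infinite graph that is not $(k+1)$-connected has a cut-partition with $|S|\le k$.

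We use one result on finite graphs.

\begin{theorem}[Bernshteyn and Kostochka~\cite{bk}]\label{th:bk}
If $k\ge2$ and $n\ge\frac52k$, then a graph on $n$ vertices with no $(k+1)$-connected subgraph has at most $\frac{19}{12}k(n-k)$ edges.
\end{theorem}

\begin{lemma}\label{l:count}
Let $X$ and $S$ be disjoint finite subsets of $V(G)$, with $X\neq\emptyset$ and $|S|\le k$. If $G[X\cup S]$ has no $(k+1)$-connected subgraph, then
\[
\sum_{v\in X}\Big(\deg_{X\cup S}(v)+\deg_S(v)-\tfrac72k\Big)\le0 .
\]
In particular, $N(X)\not\subseteq S$.
\end{lemma}

\begin{proof}
If $|X|\le\frac32k$, then no term of the sum is positive. Otherwise, we add $k-|S|$ isolated vertices to $G[X\cup S]$ and apply Theorem~\ref{th:bk}. This shows that $G[X\cup S]$ has at most $\frac{19}{12}k|X|\le\frac74k|X|$ edges. Since $\sum_{v\in X}(\deg_{X\cup S}(v)+\deg_S(v))$ counts each edge at most twice, the inequality follows. If $N(X)\subseteq S$, then every term would be at least $d-\frac72k>0$.
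\end{proof}

We now define the weights. Set
\[
\lambda=\log(2k),\qquad \mu=\frac{\lambda}{d},\qquad \nu=\frac{4\lambda}{2d-7k},\qquad M=2+\lambda+2k(\nu+\mu).
\]
These numbers satisfy
\begin{equation}\label{e:par}
\lambda\ge2,\qquad \nu\ge2\mu,\qquad \mu k\le\tfrac27\lambda,\qquad \nu\big(d-\tfrac72k\big)=2\lambda .
\end{equation}
Let $h(0)=0$, and for $x\in\{1,2,\dots\}\cup\{\infty\}$, let
\[
h(x)=2+\log\min\{x,2k\}+(\nu+\mu)\min\{x,2k\}-\mu\min\{x,d\}.
\]
The \emph{weight} of a pocket $A$ is
\[
w(A)=\sum_{v\in N(A)}h(\deg_A(v)).
\]

Each part of $h$ has its own purpose. When a pocket is cut into two pockets, the logarithmic part makes each old vertex outside the new cutset lose, on average, at least one unit of weight. The increasing linear part is the counterpart of the weight in~\cite{ptt}, and it pays for the steps in which only one side of the cut is infinite. The last part makes vertices with many neighbors in $A$ cheap, and it accounts for the factor $\frac12$ in $t$.

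Since $d>2k$, the following facts are immediate from the definition.
\begin{itemize}
\item[(H1)] For $0\le x\le2k$, we have $h(x)=g(x)+\nu x$, where $g(0)=0$ and $g(x)=2+\log x$ for $x\ge1$.
\item[(H2)] For all $x$, we have $h(x)\le M-\mu\min\{x,d\}$. If $x\ge2k$, then equality holds, and so $h(x)\ge M-\lambda\ge2+2k\mu$.
\end{itemize}
From (H2), we obtain two more.
\begin{itemize}
\item[(H3)] If $x\ge2k$, and $x'+y\ge x$ for a non-negative integer $y$, then $h(x')\le h(x)+\mu y$.
\item[(H4)] For all $x_1$ and $x_2$, we have $h(x_1)+h(x_2)\le2M-\mu\min\{x_1+x_2,d\}$.
\end{itemize}

Call a pocket $A$ \emph{free} if $G[N[A]]$ contains no $(k+1)$-connected region of $G$. Every pocket included in a free pocket is free. Since every finite connected induced subgraph is a region, if $A$ is free, then $G[N[A]]$ has no finite $(k+1)$-connected subgraph.

\begin{lemma}\label{l:descent}
If $A$ is a free pocket with $|N(A)|>t$, then there is a pocket $A'\subseteq A$ with $w(A')<w(A)$.
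\end{lemma}

\begin{proof}
Let $C=N(A)$. Let $C_s$ be the set of vertices of $C$ with more than $2k$ neighbors in $A$, and let $C_w=C\sm C_s$. Consider the infinite graph $H=G[A\cup C_s]$. Each vertex of $\partial(H)$ either belongs to $C_s$ or is one of the finitely many vertices of $A$ with a neighbor in $C_w$. So $\partial(H)$ is finite, and since $A$ is free, $H$ is not $(k+1)$-connected.

Let $(X_1,X_2,S)$ be a cut-partition of $H$ with $|S|\le k$, and set $A_i=A\cap X_i$ for $i\in\{1,2\}$. A vertex of $C_s\cap X_i$ has more than $2k$ neighbors in $A$, all of which lie in $A_i\cup S$. As $X_i\ne\emptyset$, it follows that $A_i\ne\emptyset$.

\medskip\noindent\textbf{Case 1:} one of $X_1,X_2$ is finite.

We may assume that $X_1$ is finite. Let $A'=A\sm A_1$. Then $N(A')\subseteq C\cup A_1$, and so $A'$ is a pocket. Each $v\in X_1$ satisfies $\deg_{A'}(v)\le\deg_S(v)\le k$, and so by (H1),
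\begin{equation}\label{e:new}
h(\deg_{A'}(v))\le\lambda+1+\nu\deg_S(v).
\end{equation}
We bound the contributions of the vertices of $A_1\cup C$ to $w(A')-w(A)$.
\begin{itemize}
\item A vertex $v\in A_1$ contributes at most $\lambda+1+\nu\deg_S(v)$, by~\eqref{e:new}.

\item A vertex $v\in C_w$ contributes at most $-\nu\deg_{A_1}(v)$, by (H1). All neighbors of a vertex of $A_1$ lie in $X_1\cup S\cup C_w$. Hence the total contribution of $C_w$ is at most
\[
-\nu\sum_{v\in A_1}\deg_{C_w}(v)\ \le\ \nu\sum_{v\in A_1}\big(\deg_{X_1\cup S}(v)-d\big).
\]

\item Let $v\in C_s\cap X_1$, and let $x=\deg_A(v)$. Then $2k<x\le\deg_{X_1\cup S}(v)<\infty$. By (H2), and since $\mu\le\nu$,
\[
h(x)\ge M-\mu x=2+\lambda+2k\nu-\mu(x-2k)\ge2+\lambda+\nu(4k-x).
\]
With~\eqref{e:new}, this shows that the contribution of $v$ is at most $\nu\big(\deg_{X_1\cup S}(v)+\deg_S(v)-\frac72k\big)$.

\item Each of the at most $k$ vertices of $C_s\cap S$ contributes at most $\mu|A_1|$, by (H3).

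\item The vertices of $C_s\cap X_2$ have no neighbors in $A_1$, and contribute $0$.
\end{itemize}
Adding up, we find that
\begin{align*}
w(A')-w(A)\ \le\ &\Big(\lambda+1+\mu k-\nu\big(d-\tfrac72k\big)\Big)|A_1|\\
&+\nu\sum_{v\in X_1}\Big(\deg_{X_1\cup S}(v)+\deg_S(v)-\tfrac72k\Big).
\end{align*}
The last sum is at most $0$ by Lemma~\ref{l:count}. So by~\eqref{e:par}, we have $w(A')-w(A)\le(1-\frac57\lambda)|A_1|<0$.

\medskip\noindent\textbf{Case 2:} both $X_1$ and $X_2$ are infinite.

Now $A_1$ and $A_2$ are both pockets, since $C$ is finite and $N(A_i)\subseteq C\cup S$. For a vertex $v\in C\cup S$, write
\[
x_1=\deg_{A_1}(v),\qquad x_2=\deg_{A_2}(v),\qquad y=\deg_{A\cap S}(v),\qquad x=\deg_A(v),
\]
so that $x=x_1+x_2+y$ and $y\le k$. Let $\Delta(v)=h(x_1)+h(x_2)-2h(x)$ if $v\in C$, and let $\Delta(v)=h(x_1)+h(x_2)$ if $v\in A\cap S$. Then
\[
w(A_1)+w(A_2)-2w(A)=\sum_{v\in C\cup S}\Delta(v).
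\]
Set $Q=2M-\lambda+\mu k=\lambda+4+k(4\nu+5\mu)$. There are four kinds of vertices in $C\cup S$.
\begin{itemize}
\item Let $v\in C_w$, so that $1\le x\le2k$. Then $g(x_1)+g(x_2)\le2g(x)-2$. Indeed, this follows from $x_1x_2\le x^2/4$ if $x_1$ and $x_2$ are positive, and from $g(x)\ge2$ otherwise. By (H1),
\[
\Delta(v)\le-2+\nu(x_1+x_2-2x)\le-2-\mu y .
\]

\item Let $v\in C_s\sm S$, say $v\in X_1$. Then $x_2=0$, and (H3) and (H2) give
\[
\Delta(v)\le\mu y-h(x)\le\mu y-2-2k\mu\le-2-\mu y .
\]

\item Let $v\in C_s\cap S$. Then $\min\{x_1+x_2,d\}\ge\min\{x,d\}-k$, and (H4) and (H2) give
\[
\Delta(v)\le\mu\min\{x,d\}+\mu k\le\lambda+\mu k\le Q-2 .
\]

\item Let $v\in A\cap S$. Since $\delta(G)\ge d$, we have $x_1+x_2\ge d-k-\deg_{C\sm S}(v)$. So by (H4),
\[
\Delta(v)\le Q+\mu\deg_{C\sm S}(v).
\]
\end{itemize}
When we add these bounds, each edge between $C\sm S$ and $A\cap S$ is counted once with coefficient $-\mu$ and once with coefficient $\mu$. Therefore
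\[
w(A_1)+w(A_2)-2w(A)\le kQ-2|C|.
\]
By~\eqref{e:par}, $4\nu+5\mu\le\frac{13}{2}\nu=\frac{26\lambda}{2d-7k}$, and so $kQ\le2t<2|C|$. Thus one of $A_1,A_2$ has weight less than $w(A)$.
\end{proof}

\begin{lemma}\label{l:component}
If $A$ is a free pocket, then $G[A]$ has an infinite component.
\end{lemma}

\begin{proof}
Suppose not. Then $G[A]$ has infinitely many components. Since $N(A)$ is finite, there is an infinite family $\mathcal K$ of them with the same neighborhood $Y\subseteq N(A)$. Let $H$ be the subgraph induced by $Y$ and the vertices of the members of $\mathcal K$. Then $\partial(H)\subseteq Y$, and so $H$ is not $(k+1)$-connected. Let $(X_1,X_2,S)$ be a cut-partition of $H$ with $|S|\le k$.

Some member of $\mathcal K$ avoids $S$, and we may assume that it lies in $X_2$. Every vertex of $Y$ has a neighbor in it, so $Y\cap X_1=\emptyset$. Hence some $K\in\mathcal K$ meets $X_1$. The set $X=V(K)\cap X_1$ is finite and non-empty, and $N(X)\subseteq S$. This contradicts Lemma~\ref{l:count}.
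\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pocket}]
We may assume that $A$ is free. The function $h$ takes finitely many values, and $h(x)\ge2$ for all $x\ge1$. So only finitely many numbers below $w(A)$ are weights of pockets, and we may choose a pocket $B\subseteq A$ of minimum weight. By Lemma~\ref{l:descent}, $|N(B)|\le t$. By Lemma~\ref{l:component}, $G[B]$ has an infinite component. Its vertex-set $A'$ satisfies $N(A')\subseteq N(B)$, and so the second outcome holds.
\end{proof}

It remains to pass from pockets to ends. As in Stein's proof~\cite{stein}, an end of small vertex-degree will come from a nested sequence of sets with small boundaries. Some care is needed to make the intersection of the sequence empty, since $G$ may be uncountable.

\begin{lemma}\label{l:end}
If $G$ has a free pocket, then $G$ has an end of vertex-degree at most $t$.
\end{lemma}

\begin{proof}
Call a pocket $A$ \emph{good} if it is free and connected and $|N(A)|\le t$. By Theorem~\ref{th:pocket}, every free pocket includes a good one. For a good pocket $A$, let $P(A)$ be the intersection of the sets $N(B)$ over all good pockets $B\subseteq A$. Then $P(A)\subseteq N(A)$, and $P(A)\subseteq P(B)$ for every good pocket $B\subseteq A$. Choose a good pocket $A_1$ with $|P(A_1)|$ maximum, and let $P=P(A_1)$. Thus $P(B)=P$ for all good pockets $B\subseteq A_1$.

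We construct good pockets $A_1\supsetneq A_2\supsetneq\cdots$ such that
\begin{equation}\label{e:nested}
N(A_i)\cap N(A_{i+1})\subseteq P\qquad\text{for all $i\ge1$.}
\end{equation}
Given $A_i$, delete one vertex from it, and take a good pocket $B$ inside the remaining pocket. Then treat the finitely many vertices $v\in N(A_i)\sm P$ in turn. Since $v\notin P(B)$, we may replace $B$ by a good pocket $B'\subseteq B$ with $v\notin N(B')$. As $v\notin A_i$, this means that $v$ has no neighbor in $B'$, and later replacements preserve this. Let $A_{i+1}$ be the last pocket obtained.

We claim that $I=\bigcap_iA_i$ is empty. Otherwise, since $G[A_1]$ is connected and $I\ne A_1$, some $v\in A_1\sm I$ has a neighbor in $I$. Then $v\in N(A_i)$ for all large $i$. By~\eqref{e:nested}, $v\in P\subseteq N(A_1)$, which contradicts $v\in A_1$.

Choose $v_i\in A_i$ for each $i$, and join $v_i$ to $v_{i+1}$ by a path in $G[A_i]$. As $I=\emptyset$, each vertex lies on only finitely many of these paths. Their union is therefore infinite, connected, and locally finite, and by K\H onig's lemma, it contains a ray. For each $i$, only finitely many vertices of the union lie outside $A_i$, so this ray has a tail in $A_i$. Let $\omega$ be its end. Since $G[A_i]$ is a component of $G\sm N(A_i)$, every ray of $\omega$ has a tail in every $A_i$.

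Given finitely many disjoint rays of $\omega$, choose $i$ so that none of them starts in $A_i$. Each of them then meets $N(A_i)$, and so there are at most $t$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $G$ is finite, then Lemma~\ref{l:count}, with $X=V(G)$ and $S=\emptyset$, shows that $G$ has a $(k+1)$-connected subgraph. The vertex-set of this subgraph induces a $(k+1)$-connected region. So let $G$ be infinite. By Lemma~\ref{l:end}, no pocket of $G$ is free. Applying this to the pocket $V(G)$ gives the first assertion. If $F$ is an infinite region, then $A=V(F)\sm\partial(F)$ is a pocket with $N[A]\subseteq V(F)$, and this gives the second.
\end{proof}

\section{Proof of Theorem~\ref{th:bounds}}\label{sec:lower}

All our lower bounds come from the next proposition. The construction follows the binary tree, with a cutset of size at most $k$ at each node. Each vertex of that cutset has few neighbors on one side, where it is used to build rays, and many neighbors on the other side, which give it large degree. Recursive constructions with a logarithmic gain also appear in~\cite{stein} and~\cite{ptt}. The parameter $r$ is needed only for part (3) of Theorem~\ref{th:bounds}, and may be taken to be $0$ on a first reading.

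\begin{proposition}\label{p:construction}
Let $k\ge10$ and $d\ge1$ be integers, and set $m=\lfloor k/2\rfloor$ and $q=\lceil d/m\rceil$. Let $L\ge1$ and $r\ge0$ be integers such that
\begin{equation}\label{e:budget}
2^L+2^{q+1}r+8\le k .
\end{equation}
Then there is a locally finite graph $G$ with $\delta(G)\ge d$ and no $(k+1)$-connected subgraph, in which every end has vertex-degree at least $(m+r)L$.
\end{proposition}

\begin{proof}
\emph{Words} are over the alphabet $\{0,1\}$, and are finite unless we say otherwise. We write $|u|$ for the length of $u$, and $u\preceq p$ if $u$ is a prefix of $p$ (possibly $u=p$). Two words are \emph{comparable} if one is a prefix of the other. For a non-empty word $u$, let $\overline u$ be obtained by changing the last letter of $u$, and let $\sigma(u)$ be the infinite word $\overline u\,1000\cdots$. The map $\sigma$ is injective, since $\overline u$ is the part of $\sigma(u)$ before its last $1$.

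For each non-empty word $u$, take a set $V_u=\{v(u,i):i\in\mathbb Z_m\}$ of $m$ vertices. If $|u|>q$, take also a set $Z_u=\{z(u,j):1\le j\le r\}$ of $r$ vertices; otherwise, let $Z_u=\emptyset$. We call $u$ the \emph{address} of the vertices of $V_u\cup Z_u$. Introduce the following arcs:
\begin{itemize}
\item[(a)] from $v(u,i)$ to $v(us,i)$, and from $z(u,j)$ to $z(us,j)$, for each word $s$ of length $L$;
\item[(b)] from $v(u,i)$ to $v(ub,i)$ and to $v(ub,i+1)$, for $b\in\{0,1\}$;
\item[(c)] from $v(u,i)$ to all vertices of $Z_{us}$, for each word $s$ with $1\le|s|\le q$;
\item[(d)] from $v(u,i)$ to $v(\overline u\,10^a,i)$, for $0\le a<d$.
\end{itemize}
Let $G$ be the underlying simple graph. It is locally finite. Each vertex of $V_u$ has at least $d$ neighbors by (d), and each vertex of $Z_u$ has at least $qm\ge d$ neighbors by (c).

For a word $p$, let $D_p$ be the set of vertices whose address has $p$ as a proper prefix. An arc starting in $V_u\cup Z_u$ ends in $D_u$ if it is of type (a), (b), or (c), and in $D_{\overline u}$ if it is of type (d). Consequently, every arc that starts in $D_p$ ends in $D_p$. A vertex of $V_u$ receives at most one arc of type (a), two of type (b), and one of type (d). It sends at most $2^L+4+2^{q+1}r$ arcs of types (a)--(c). So by~\eqref{e:budget},
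\begin{equation}\label{e:few}
\text{each vertex of $V_u$ has at most $k$ neighbors outside $D_{\overline u}$.}
\end{equation}

\medskip\noindent\textbf{The ends of $G$.}
We first check that each $G[D_p]$ is connected. By (b), $V_u\cup V_{ub}$ induces a connected graph for every non-empty word $u$ and every letter $b$. By (d), there is an edge between $V_{p0}$ and $V_{p11}$. Hence all the sets $V_u$ included in $D_p$ lie in one component of $G[D_p]$. A vertex $z(u,j)\in D_p$ lies in the same component, since its neighbor $z(u0^L,j)$ is adjacent to the vertices of $V_{u0^{L-1}}$.

For each $n$, the sets $D_p$ with $|p|=n$ are disjoint, have no edges between them, and cover all vertices except the finitely many whose address has length at most $n$. So each ray determines an infinite word $\beta$ such that the ray has a tail in $D_p$ for all finite $p\preceq\beta$. Any finite set of vertices avoids $D_p$ when $p$ is long enough, and $G[D_p]$ is connected. Thus two rays that determine the same word are equivalent.

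Now fix an infinite word $\beta$. There are $(m+r)L$ vertices whose address $u$ satisfies $u\preceq\beta$ and $q<|u|\le q+L$. From each of them, follow arcs of type (a) through addresses that are prefixes of $\beta$. This gives $(m+r)L$ disjoint rays, all of which determine $\beta$. So every end has vertex-degree at least $(m+r)L$.

\medskip\noindent\textbf{The subgraphs of $G$.}
Suppose that $H$ is a $(k+1)$-connected subgraph of $G$, finite or infinite. Then $\delta(H)\ge k+1$. For a word $p$, let
\[
Y_p=\bigcup\{V_u:\ \overline u\preceq p\preceq\sigma(u)\}\qquad\text{and}\qquad W_p=D_p\cup Y_p .
\]
The definitions give two facts about the address of a vertex of $W_p$:
\begin{itemize}
\item[(i)] it is not a prefix of $p$;
\item[(ii)] when its last letter is removed, it becomes comparable with $p$.
\end{itemize}
We claim that if $V(H)\subseteq W_p$, then $V(H)\subseteq W_{pb}$ for some $b\in\{0,1\}$.

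Let $S=V_{p0}\cup V_{p1}$, so that $|S|\le k$. For $b\in\{0,1\}$, let
\[
X_b=Z_{pb}\cup D_{pb}\cup(Y_p\cap Y_{pb}).
\]
A set $V_u\subseteq Y_p$ is included in $Y_{pb}$ exactly when $pb\preceq\sigma(u)$. So $X_0$, $X_1$, and $S$ partition $W_p$. Let us check that no arc goes from $X_b$ to $X_{1-b}$. An arc starting in $Z_{pb}\cup D_{pb}$ ends in $D_{pb}$. Consider next an arc starting in $V_u\subseteq Y_p\cap Y_{pb}$. Since $\overline u\preceq p$, no word with prefix $u$ is comparable with $p$. By (ii), $D_u$ is then disjoint from $W_p$, which deals with types (a)--(c). An arc of type (d) ends at a vertex whose address $u'$ is a prefix of $\sigma(u)$. If $u'\preceq p$, then this vertex is outside $W_p$ by (i). Otherwise $pb\preceq u'$, and the vertex lies in $S\cup D_{pb}$.

So there are no edges between $X_0$ and $X_1$. As $H\sm S$ is connected, $V(H)\subseteq S\cup X_b$ for some $b$. In particular, $H$ avoids $D_{\overline{pb}}$, and so by~\eqref{e:few}, it avoids $V_{pb}$. A vertex of $Z_{pb}$ sends $2^L\le k$ arcs. The arcs that it receives come from vertices whose addresses are prefixes of $p$, and these are outside $W_p$ by (i). Hence $H$ avoids $Z_{pb}$ as well. Since $V_{\overline{pb}}\subseteq Y_{pb}$, we conclude that $V(H)\subseteq W_{pb}$, as claimed.

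For the empty word $p$, we have $W_p=V(G)$. The claim therefore yields an infinite word $\beta$ such that $V(H)\subseteq W_p$ for all finite $p\preceq\beta$. Consider a vertex of $H$, with address $u$. It is not in $D_p$ when $|p|\ge|u|$. So it lies in $Y_p$ for all sufficiently long $p\preceq\beta$, which means that it belongs to $V_u$ and that $\sigma(u)=\beta$. Since $\sigma$ is injective, all vertices of $H$ lie in a single set $V_u$. Thus $|V(H)|\le m<k+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
The inequality $f(k,d)\le t(k,d)$ follows from Theorem~\ref{th:main}. Proposition~\ref{p:construction}, with $r=0$ and $L=\lfloor\log(k-8)\rfloor$, gives $f(k,d)\ge\lfloor k/2\rfloor\lfloor\log(k-8)\rfloor$. As $d\ge4k$, we have $2d-7k\ge d/4$, and so
\[
\tfrac12k\log k-O(k)\ \le\ f(k,d)\ \le\ \Big(\frac12+\frac{52k}{d}\Big)k\log k+O(k),
\]
with absolute implied constants. This proves (1), (2), and the ``if'' part of~(3).

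Finally, suppose that $d/k$ does not tend to infinity. Then there is a positive integer $c$ such that $d\le ck$ for infinitely many $k\ge32$. For such $k$, in the notation of Proposition~\ref{p:construction}, we have $m\ge k/3$ and $q\le3c$. Take $r=\lfloor k/2^{3c+2}\rfloor$ and $L=\lfloor\log(k/4)\rfloor$. The three terms on the left of~\eqref{e:budget} are at most $k/4$, $k/2$, and $k/4$, respectively. Hence, for infinitely many $k$,
\[
f(k,d)\ \ge\ (m+r)L\ \ge\ \Big(\frac12+\frac1{2^{3c+2}}\Big)k\log k-O(k),
\]
which proves the ``only if'' part of~(3).
\end{proof}

\end{document}
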